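\documentclass[reqno,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{innerass}{Assumption}
\newenvironment{assumption}[1]
 {\renewcommand\theinnerass{#1}\innerass}{\endinnerass}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\sd}{\mathsf d}
\newcommand{\sD}{\mathsf D}
\newcommand{\cc}{\mathsf c}
\newcommand{\St}{\mathscr S_{\sD}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
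\newcommand{\Trc}{\operatorname{Trc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\hy}[1]{\textup{$\langle$#1$\rangle$}}

\title{Visco-Energetic Solutions with Degenerate Dissipation:\\
a Sard Condition for the Convergence of the\\
Viscous Incremental Minimization Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the convergence theorem of Minotti and Savar\'e for the viscously
corrected Incremental Minimization Scheme to corrections $\delta$ that are not
controlled by the dissipation $\sd$, including the case $\sd=0$. When the energy
sublevels are metrizable, two of their hypotheses can be removed, and a third
can be weakened to a condition of Sard type. Along a subsequence, every curve of
limit points of the discrete solutions satisfies the stability condition and an
exact energy balance, with no diffuse defect.

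The Sard condition holds for all sufficiently smooth energies whose Hessian in
the undissipated variable is a Fredholm operator. No genericity is needed, and
continua of equilibria may occur at every time. In $\R^n$, $n\ge3$, with $\sd=0$
and a quadratic correction, the energy balance holds for energies of class $C^n$
and can fail for energies of class $C^{n-1}$.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

A rate-independent system $(X,\cE,\sd)$ consists of a state space, a
time-dependent energy and a dissipation quasi-distance, see \cite{MR}. Minotti
and Savar\'e \cite{MS} studied its time discretization in the presence of a
fixed viscous correction $\delta$:
\begin{equation}\label{IM}
 U^n_\tau\in\operatorname*{argmin}_{U\in X}
 \Big\{\cE(t^n_\tau,U)+\sd(U^{n-1}_\tau,U)+\delta(U^{n-1}_\tau,U)\Big\}.
 \tag{IM$_{\sd,\delta}$}
\end{equation}
Their convergence theorem needs $\delta$ to be subordinate to $\sd$, and $\sd$
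to distinguish the stable states. In their Introduction they single out the
opposite situation, which includes $\sd=0$, as an open problem. The purpose of
this paper is to prove a convergence theorem, with an exact energy balance, that
applies in both situations.

\paragraph{\em Visco-Energetic solutions.}
Put $\sD:=\sd+\delta$ and call $(t,x)$ stable if
$\cE(t,x)\le\cE(t,y)+\sD(x,y)$ for all $y$. By \cite[Thm.~3.9]{MS}, a
subsequence of the discrete solutions converges pointwise to a
\emph{Visco-Energetic} (VE) solution. This is a curve that is stable away from
its jumps and satisfies
\begin{equation}\label{EB}
 \cE(t,u(t))+\Var_{\sd,\cc}(u,[0,t])=\cE(0,u(0))+\int_0^t\cP(s,u(s))\,ds
 \quad\text{for all }t\in[0,T].
 \tag{E$_{\sd,\cc}$}
\end{equation}
Here $\cP=\partial_t\cE$, and $\Var_{\sd,\cc}$ is the $\sd$-variation with the
jumps measured by a larger cost $\cc$. Besides compactness and continuity
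hypotheses, which we keep, the theorem has three structural ones:
\begin{itemize}
\item[\hy{B.1}] if $\sd(x,y)=0$, then $\delta(z,y)\le\delta(z,x)$ and
 $\delta(x,z)\le\delta(y,z)$ for all $z$; in particular $\delta(x,y)=0$;
\item[\hy{B.3}] $\cE(s,y)-\cE(s,x)\le(1+o(1))\,\sd(y,x)$ as a stable point
 $(s,y)$ tends to a fixed stable point $(t,x)$, with $s\le t$ and
 $\sd(y,x)\to0$;
\item[\hy{C.2}] if $x,y$ are stable at the same time and $\sd(x,y)=0$, then
 $x=y$.
\end{itemize}
This framework has since been applied to damage, delamination and plasticity
\cite{Ros} and to brittle fracture \cite{DRST}.

\paragraph{\em Degenerate dissipation.}
Condition \hy{B.1} excludes corrections acting on a variable that $\sd$ does not
see, such as the one in \cite{DT}. If $\sd=0$, condition \hy{C.2} allows only one
stable state at each time. The case $\sd=0$ has therefore been studied
separately, together with the related limit of the gradient flows
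$\eps u'=-\nabla\cE(t,u)$ as $\eps\downarrow0$.

In $\R^n$, Agostiniani and Rossi \cite{AR} treated the gradient flows, and Scilla
and Solombrino \cite{SS} the scheme \eqref{IM}. Both assume that critical points
are isolated, and use an inequality of \L ojasiewicz type to show that energy is
dissipated only at jumps. Almi, Fornasier, Klemenc and Scagliotti \cite{AFKS}
consider a different scheme, in which the state relaxes to an equilibrium at each
step. They allow well separated, rectifiably connected components of critical
points, again under an inequality of \L ojasiewicz type. Most recently,
Agostiniani, Rossi and Savar\'e \cite{ARS} studied the gradient flows in Hilbert
spaces. If the critical values are negligible at each time, they obtain an energy
balance with a defect measure. They prove that this measure is purely atomic when
the critical set in space-time is countably $\mathscr H^1$-rectifiable. This
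property is generic for smooth Fredholm energies, but it allows continua of
critical points only at exceptional times.

\paragraph{\em A Sard condition.}
Our main result, Theorem~\ref{thm:main}, removes \hy{B.1} and \hy{C.2} and
replaces \hy{B.3} by a weaker condition \hy{S}. Roughly, \hy{S} asks that stable
points satisfy
\[
 \cE(s,y)-\cE(s,x)\le\sd(y,x)+o\big(t-s+\sd(y,x)+|w(t,x)-w(s,y)|\big)
\]
for some real function $w$, on which nothing is assumed. For $\sd=0$ and an
energy independent of time, \hy{S} says exactly that the energies of the stable
states form a null set.

In this generality the discrete solutions need not have a pointwise convergent
subsequence (Example~\ref{ex:rad}). We prove that, along one subsequence, the
energies converge at all times and \emph{every} curve of limit points is a VE
solution. Under a total disconnectedness condition that is weaker than \hy{C.2},
the convergence is pointwise and our jump cost is that of \cite{MS}.

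\paragraph{\em Smooth energies.}
Let $x=(y,z)$, where $\sd$ controls only $z$ and $\delta$ may act on both
variables. Theorem~\ref{thm:smooth} shows that \hy{S} holds if the part of the
energy that involves $y$ is of class $C^k$, $k\ge2$, and its Hessians in $y$ are
Fredholm with kernels of dimension at most $k$. This covers the Allen--Cahn
energy with $\sd=0$ and an arbitrary $C^1$ load. It also covers all $C^n$
energies on $\R^n$, $n\ge2$, that satisfy the usual coercivity and power bounds.
For $n\ge3$, Theorem~\ref{thm:sharp} gives a $C^{n-1}$ energy for which the
limits of \eqref{IM} violate \eqref{EB}. As a by-product, for smooth Fredholm
energies the defect measure of \cite{ARS} is purely atomic without any
rectifiability assumption (Corollary~\ref{cor:atomic}).

\paragraph{\em Scope of the results and sources of the methods.}
We add one technical hypothesis to those of \cite{MS}: the compact sublevels must
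be metrizable. This is true for metric topologies, and for weak$^*$ topologies on
bounded sets in duals of separable Banach spaces. For nonsmooth energies \hy{S}
has to be checked case by case, and we do not check it for the fracture model of
\cite{DT}.

The residual function, the discrete estimates and the division of the proof into
two energy inequalities come from \cite{MS}. Choosing limit points that maximize
the power is an idea of \cite{DFT,FM}. Limits of graphs, selections from them, a
Sard-type hypothesis and total disconnectedness all appear in \cite{ARS}. Our
jump cost combines the finite chains of \cite{SS} with Conley's $\eps$-chains
\cite{Con}. The lower energy estimate adapts Zygmund's monotonicity argument
\cite[Ch.~VI, \S7]{Saks}. The treatment of smooth energies uses A.\,P.~Morse's
decomposition \cite{Mor}, in a parametric form similar to Moreira's \cite{Mrr},
and a finite-dimensional reduction as in \cite{Sm}.

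\paragraph{\em Plan of the paper.}
Section~\ref{sec:pre} fixes the setting. \emph{\bfseries Section~\ref{sec:VE}
contains condition \hy{S}, the definition of solutions and the main theorem.}
Section~\ref{sec:ex} verifies \hy{S} in examples and proves the sharpness result.
The main theorem is proved in the last three sections, which deal with the jump
cost (Section~\ref{sec:cost}), the lower energy estimates
(Section~\ref{sec:ineq}) and the passage to the limit (Section~\ref{sec:conv}).

\section*{List of notation}
\begin{tabular}{ll}
$\sd,\ \delta,\ \sD$ & dissipation, viscous correction and their sum\\
$\cE,\ \cP,\ \cF$ & energy, power and perturbed energy\\
$K$ & a sublevel of $\cF(0,\cdot)$\\
$\cR,\ \St,\ \St(t)$ & residual function, stable set and its sections,
 \eqref{eq:R}\\
$u(t-),\ u(t+)$ & one-sided cluster \emph{sets} of a curve,
 Section~\ref{ss:curves}\\
$U_\tau,\ \overline U_\tau$ & right- and left-continuous interpolants,
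 Section~\ref{ss:scheme}\\
$\cc_{K,r},\ \cc_K,\ \cc$ & jump costs, Definition~\ref{def:cost}\\
$\Var_{\sd,\cc}$ & augmented total variation, \eqref{eq:aug}\\
$\Trc$ & transition cost of \cite{MS}, \eqref{eq:trc}
\end{tabular}

\section{Setting, assumptions and preliminary facts}\label{sec:pre}

\subsection{The state space and the energy}
Let $X$ be a first countable Hausdorff space and $x_o\in X$. The functions
$\sd,\delta:X\times X\to[0,\infty]$ are lower semicontinuous (l.s.c.) and vanish
on the diagonal. Moreover $\sd$ satisfies the triangle inequality and
$\sd(x_o,\cdot)<\infty$. It need not be symmetric or separate points. Given
$\cE:[0,T]\times X\to\R$ and a constant $F_o\ge0$, put
$\cF(t,x):=\cE(t,x)+\sd(x_o,x)+F_o$. We keep the labels of \cite{MS} for the
hypotheses taken from there.

\begin{assumption}{\hy{A}}
The sublevels of $\cF$ in $[0,T]\times X$ are compact and metrizable, and $\cE$
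is l.s.c.\ on them. There are $C_P>0$ and $\cP:[0,T]\times X\to\R$, upper
semicontinuous on these sublevels, such that $|\cP|\le C_P\cF$ and
\begin{equation}\label{eq:power}
 \liminf_{s\uparrow t}\frac{\cE(t,x)-\cE(s,x)}{t-s}\ge\cP(t,x)\ge
 \limsup_{s\downarrow t}\frac{\cE(s,x)-\cE(t,x)}{s-t}.
\end{equation}
\end{assumption}

It follows, see \cite[Sect.~2.2]{MS}, that
\begin{equation}\label{eq:gronwall}
 \cE(t,x)-\cE(s,x)=\int_s^t\cP(r,x)\,dr,\qquad
 0\le\cF(t,x)\le e^{C_P|t-s|}\cF(s,x).
\end{equation}
From now on a \emph{sublevel} is a set $K=\{\cF(0,\cdot)\le C\}\subset X$. It is
compact and metrizable. By \eqref{eq:gronwall}, $[0,T]\times K$ lies in a
sublevel of $\cF$, so $\cE$ and $\cP$ are bounded on it.

\subsection{Stability and the residual function}
The residual function and the stable set are
\begin{equation}\label{eq:R}
 \cR(t,x):=\sup_{y\in X}\big\{\cE(t,x)-\cE(t,y)-\sD(x,y)\big\},\qquad
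 \St:=\{\cR=0\},
\end{equation}
and $\St(t)$ is the section of $\St$ at time $t$. Since $\cF\ge0$, the triangle
inequality gives $0\le\cR\le\cF$. Throughout the paper we assume \hy{A} and the
next two conditions. Both hold if $\sd$ and $\delta$ are continuous.

\begin{assumption}{\hy{B.2}}
If $x_n\to x$ in a sublevel and $\sd(x_n,x)\to0$, then $\delta(x_n,x)\to0$.
\end{assumption}
\begin{assumption}{\hy{C.1}}
$\cR$ is l.s.c.\ on $[0,T]\times K$ for every sublevel $K$.
\end{assumption}

The following observation is \cite[Lemma 3.11\,v)]{MS}.

\begin{lemma}\label{le:cont}
If $(t_n,x_n)\to(t,x)$ in $[0,T]\times K$, $\cR(t_n,x_n)\to0$ and
$\sd(x_n,x)\to0$, then $(t,x)\in\St$ and $\cE(t_n,x_n)\to\cE(t,x)$.
\end{lemma}
\begin{proof}
Stability follows from \hy{C.1}. For the energies, combine lower semicontinuity
with \hy{B.2} and the inequality
$\cE(t_n,x_n)\le\cE(t_n,x)+\sD(x_n,x)+\cR(t_n,x_n)$.
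\end{proof}

\subsection{Curves of bounded variation and their cluster sets}\label{ss:curves}
For a map $u$ defined on $E\subset\R$, $\Var_\sd(u,E)$ is the supremum of
$\sum_i\sd(u(t_{i-1}),u(t_i))$ over finite increasing sequences in $E$. For
$u:[0,T]\to K$ we denote by $u(t-)$, $t>0$, and $u(t+)$, $t<T$, the nonempty
\emph{sets} of limit points of $u(s)$ as $s\uparrow t$ and $s\downarrow t$.

Suppose that $V(t):=\Var_\sd(u,[0,t])$ is finite, and let $x^\pm\in u(t\pm)$ and
$s<t<s'$. Then
\begin{align}
 \sd(u(s),x^-)&\le V(t-)-V(s),&\sd(x^+,u(s'))&\le V(s')-V(t+),\label{eq:V1}\\
 \sd(x^-,u(t))&=V(t)-V(t-),&\sd(u(t),x^+)&=V(t+)-V(t).\label{eq:V2}
\end{align}
Indeed, lower semicontinuity gives \eqref{eq:V1} and ``$\le$'' in \eqref{eq:V2}.
The sum over a partition of $[0,t]$ whose last interval is $[s,t]$ is at most
\[
 V(s)+\sd(u(s),x^-)+\sd(x^-,u(t))\le V(t-)+\sd(x^-,u(t)).
\]
This proves the first equality. The second follows in the same way from
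partitions of $[t,T]$.

\subsection{The incremental scheme}\label{ss:scheme}
Let $\tau=\{0=t^0_\tau<\dots<t^N_\tau=T\}$ be a partition with mesh $|\tau|$. By
\hy{A}, problem \eqref{IM} has a solution for every $U^0_\tau$. We use the two
interpolants
\[
 U_\tau(t):=U_\tau^{\max\{n:\,t^n_\tau\le t\}},\qquad
 \overline U_\tau(t):=U_\tau^{\min\{n:\,t^n_\tau\ge t\}}.
\]
We recall the estimates of \cite[Thm.~7.1]{MS}. Put
\[
 W^n_\tau:=\sum_{j=1}^n\big[\sD(U^{j-1}_\tau,U^j_\tau)
 +\cR(t^j_\tau,U^{j-1}_\tau)\big].
\]
The supremum defining $\cR(t^j_\tau,U^{j-1}_\tau)$ is attained at $U^j_\tau$.
Hence \eqref{eq:gronwall} gives
\begin{equation}\label{eq:disc}
 \cE(t^n_\tau,U^n_\tau)+W^n_\tau
 =\cE(0,U^0_\tau)+\int_0^{t^n_\tau}\cP(s,U_\tau(s))\,ds.
\end{equation}
Minimality also gives $\cF(t^n_\tau,U^n_\tau)\le\cF(t^n_\tau,U^{n-1}_\tau)$, so
that $\cF(t^n_\tau,U^n_\tau)\le e^{C_PT}\cF(0,U^0_\tau)$. Thus, if
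$\cF(0,U^0_\tau)$ is bounded, all the $U^n_\tau$ lie in one sublevel and the
$W^n_\tau$ are uniformly bounded.

\section{Visco-Energetic solutions without separation}\label{sec:VE}

\subsection{The Sard condition}

\begin{assumption}{\hy{S}}
There is a function $w:\St\to\R$ with the following property. For every
$\theta>0$, $\St$ is a countable union of sets $A$, each with a number $\eta>0$,
such that
\begin{equation}\label{eq:S}
 \cE(s,y)-\cE(s,x)\le\sd(y,x)+\theta\,\omega,\qquad
 \omega:=t-s+\sd(y,x)+|w(t,x)-w(s,y)|,
\end{equation}
whenever $(s,y),(t,x)\in A$, $s\le t$ and $\omega\le\eta$.
\end{assumption}

Neither $w$ nor the sets $A$ have to be measurable. In practice one uses the
following criterion.

\begin{lemma}[Pointwise criterion]\label{le:crit}
Suppose that $\St$ is a countable union of sets $A$, each with an integer
$m\ge1$ and a map $v:A\to\R^m$. For $(s,y),(t,x)\in A$ with $s\le t$ put
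$\omega_v:=t-s+\sd(y,x)+|v(t,x)-v(s,y)|^m$. Assume that
\begin{equation}\label{eq:crit}
 \cE(s,y)-\cE(s,x)\le\sd(y,x)+o(\omega_v)
\end{equation}
for each fixed $(t,x)$, as $y\to x$ and $\omega_v\to0$. Then \hy{S} holds. The
same is true if \eqref{eq:crit} holds instead for each fixed $(s,y)$, as
$x\to y$ and $\omega_v\to0$.
\end{lemma}
\begin{proof}
After subdividing, we may assume that the sets $A$ are disjoint, that each lies
in some $[0,T]\times K$, and that $v(A)$ lies in a closed unit cube. There is a
$1/m$-H\"older map $\pi$ from $[0,1]$ onto this cube (a Peano--Hilbert curve).
Choose $w:A\to[0,1]$ with $\pi\circ w=v$. Then $\omega_v\le C\omega$ on $A$.

Fix $\theta$ and a countable base of $K$. To each point of $A$ we can attach a
basic open set $O$ containing its state and an integer $i$ such that
\eqref{eq:S} holds whenever this point is the fixed member of the pair, the other
state lies in $O$, and $\omega\le1/i$. The points with the same $(O,i)$ form a
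set as required in \hy{S}.
\end{proof}

\begin{remark}[Earlier conditions]\label{rem:earlier}
Taking $A=\St$ and $v=0$, we see that \hy{B.3} implies \hy{S}. So do the
hypotheses (F3)--(F5) of \cite{SS}, where $\sd=0$. For fixed $(s,y)$ they give
\[
 \cE(s,y)-\cE(s,x)\le o\big(|\nabla\cE(s,x)|\big),\qquad
 |\nabla\cE(s,x)|=|\nabla\cE(s,x)-\nabla\cE(t,x)|\le C(t-s),
\]
which is the second form of the criterion.
\end{remark}

\subsection{The jump cost and the augmented total variation}
A \emph{transition} in the sense of \cite{MS} is a continuous map
$\vartheta:E\to X$ on a compact set $E\subset\R$ such that
$\sd(\vartheta(s),\vartheta(s'))\to0$ uniformly as $s'-s\downarrow0$. It joins
$\vartheta(E^-)$ to $\vartheta(E^+)$, where $E^-=\min E$ and $E^+=\max E$. Its
cost is
\begin{equation}\label{eq:trc}
 \Trc(t,\vartheta):=\Var_\sd(\vartheta,E)
 +\sum_I\delta(\vartheta(I^-),\vartheta(I^+))
 +\sum_{s\in E\setminus\{E^+\}}\cR(t,\vartheta(s)),
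\end{equation}
where $I=(I^-,I^+)$ runs over the \emph{holes} of $E$, that is, the components of
$[E^-,E^+]\setminus E$.

Without \hy{C.2}, a jump may have to cross a continuum of stable states that is
not path connected. We therefore work with finite chains in which short steps pay
no viscosity.

\begin{definition}[Jump cost]\label{def:cost}
Let $K$ be a sublevel with a compatible metric $\rho$. For $r>0$ let
$\delta_r(x,y):=\delta(x,y)$ if $\rho(x,y)>r$, and $\delta_r(x,y):=0$ otherwise.
For $x,y\in K$ put
\[
 \cc_{K,r}(t,x,y):=\inf\sum_{i=0}^{N-1}
 \big[(\sd+\delta_r)(x_i,x_{i+1})+\cR(t,x_i)\big],
\]
where the infimum is over all chains $x=x_0,\dots,x_N=y$ in $K$, $N\ge0$. Then
\[
 \cc_K:=\sup_{r>0}\cc_{K,r}=\lim_{r\downarrow0}\cc_{K,r},\qquad
 \cc(t,x,y):=\inf_{K\ni x,y}\cc_K(t,x,y).
\]
\end{definition}

Compatible metrics on $K$ are uniformly equivalent, so $\cc_K$ does not depend on
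$\rho$, and it decreases as $K$ grows. Hence $\cc(t,\cdot,\cdot)$ satisfies the
triangle inequality. Clearly $\cc\ge\sd$.

For $u:[0,T]\to K$ with finite $\sd$-variation we set
\begin{gather}
 \Delta^-_u(t):=\sup_{x\in u(t-)}\big[\cc(t,x,u(t))-\sd(x,u(t))\big],\quad
 \Delta^+_u(t):=\sup_{x\in u(t+)}\big[\cc(t,u(t),x)-\sd(u(t),x)\big],\notag\\
 \Var_{\sd,\cc}(u,[a,b]):=\Var_\sd(u,[a,b])+\sum_{a<t\le b}\Delta^-_u(t)
 +\sum_{a\le t<b}\Delta^+_u(t).\label{eq:aug}
\end{gather}
If $u$ has one-sided limits, this is the augmented variation that \cite{MS}
associates with a cost.

\begin{definition}[Weak separation]
We call $\St(t)$ \emph{weakly separated} if $\sD(x,y)>0$ for all distinct
$x,y\in\St(t)$, and the set $\{y\in\St(t):\sd(x,y)=0\}$ is totally disconnected
for every $x\in\St(t)$.
\end{definition}

This follows from \hy{C.2}. If $\sd=0$ and $\delta$ is a squared distance, it
means that $\St(t)$ is totally disconnected. Proposition~\ref{prop:MS} shows that
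at such times $\cc(t,x,y)$ is the infimum of $\Trc(t,\vartheta)$ over the
transitions from $x$ to $y$ that stay in some sublevel.

\subsection{Visco-Energetic solutions and the convergence theorem}

\begin{definition}[VE solutions]
Let $u:[0,T]\to X$ take values in a sublevel and have finite $\sd$-variation, and
let $\cP(\cdot,u(\cdot))$ be measurable. We call $u$ a \emph{VE solution} if
$u(t)\in\St(t)$ for all $t$ outside a countable set and \eqref{EB} holds.
\end{definition}

A \emph{cluster curve} of a sequence of curves $(U_k)$ is a map $u$ such that
$u(t)$ is a limit point of $(U_k(t))_k$ for every $t\in[0,T]$.

\begin{theorem}[Convergence of the scheme and existence of VE solutions]
\label{thm:main}
Assume \hy{A}, \hy{B.2}, \hy{C.1} and \hy{S}. Let $U_k,\overline U_k$ be the
interpolants of solutions of \eqref{IM} on partitions $\tau(k)$ with
$|\tau(k)|\to0$, and suppose that
\[
 \sup_k\sd(x_o,U_k(0))<\infty,\qquad U_k(0)\to u_0,\qquad
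 \cE(0,U_k(0))\to\cE(0,u_0).
\]
Then there is a subsequence, not relabeled, with the following properties.
\begin{enumerate}[i)]
\item Borel cluster curves of $(U_k)$ exist. Every cluster curve $u$ is a VE
solution with $u(0)=u_0$, and
\[
 \cE(t,U_k(t))\to\cE(t,u(t))\ \text{ for every }t,\qquad
 \cP(\cdot,U_k)\to\cP(\cdot,u)\ \text{ in }L^1(0,T).
\]
The sets $u(t-)$ and $u(t+)$ lie in $\St(t)$, and $\cc(t,\cdot,\cdot)$ vanishes
on each of them. For all $x^\pm\in u(t\pm)$,
\begin{equation}\label{eq:jump}
\begin{aligned}
 \cE(t,x^-)-\cE(t,u(t))&=\cc(t,x^-,u(t)),\\
 \cE(t,u(t))-\cE(t,x^+)&=\cc(t,u(t),x^+).
\end{aligned}
\end{equation}
\item If $\St(t)$ is weakly separated, then $U_k(t)$ converges, the sets
$u(t\pm)$ are singletons, and both costs in \eqref{eq:jump} are attained by
transitions.
\item If $\St(t)$ is weakly separated for every $t$, then along a further
subsequence $\overline U_k$ also converges at every time, together with its
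energy, to a VE solution. This solution has one-sided limits everywhere and is
stable wherever it is continuous.
\end{enumerate}
\end{theorem}

\begin{remark}[Comparison with {\cite[Thm.~3.9]{MS}}]
Condition \hy{B.3} implies \hy{S}, and \hy{C.2} implies weak separation. Under
the hypotheses of \cite{MS}, every transition of finite cost stays in a sublevel,
by the energy inequality \cite[Thm.~6.3]{MS}, so the two jump costs coincide. For
metrizable sublevels, part iii) and \eqref{eq:V1} therefore give the convergence,
stability and energy balance of \cite{MS}, without \hy{B.1} and under weaker
forms of \hy{B.3} and \hy{C.2}. We leave out the clause of \cite[Def.~2.3]{MS}
that $\sd$ be positive across each jump, since for $\sd=0$ it would forbid all
jumps.
\end{remark}

The proof has three parts.
\begin{itemize}
\item The cost $\cc$ is a lower bound for the dissipation of the scheme near a
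given time (Section~\ref{sec:cost}). This uses only compactness and lower
semicontinuity.
\item The energy cannot drop by more than $\cc$ across a jump, nor by more than
$\Var_{\sd,\cc}$, up to the work of the loads, along a stable curve
(Section~\ref{sec:ineq}). Condition \hy{S} is used only here.
\item Comparing the two bounds along a curve of maximal power identifies the
limits of the energy and of the power (Section~\ref{sec:conv}).
\end{itemize}

\section{Examples}\label{sec:ex}

\subsection{Elementary cases}

\begin{example}[Autonomous energies]
Let $\sd=0$, let $\cE$ be independent of $t$, and let $Q:=\cE(\St(0))$. Then
\hy{S} holds if and only if $Q$ is Lebesgue negligible. For necessity, apply
Lemma~\ref{le:null} below with $L=-Q$, $t_\ell=a_\ell=0$ and
$\cE(x_\ell)=-\ell$. For sufficiency, take open sets $O_j\supset Q$ of measure at
most $2^{-j}$ and put $g(e):=e+\sum_j|O_j\cap(-\infty,e)|$. Then
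$|g(e)-g(e')|\ge|e-e'|$, and $g'=+\infty$ on $Q$. So Lemma~\ref{le:crit} applies
with $m=1$ and $v=g\circ\cE$.
\end{example}

\begin{example}[Corrections of high order]\label{ex:high}
Let $X\subset\R^n$ and $\delta(y,x)=o(|y-x|^n)$ as $y\to x$. Then \hy{S} holds
for every $\sd$, with no smoothness of $\cE$. Indeed, the stability of $(s,y)$
gives \eqref{eq:crit} with $v(t,x)=x$.
\end{example}

\begin{example}[Failure of pointwise compactness]\label{ex:rad}
Let $X=[-1,1]$, $T=1$, $\sd=0$, $\delta(x,y)=\frac12|x-y|^2$ and
$\cE(t,x)=-b(t)x$. Here $b$ is smooth, vanishes on a symmetric Cantor set
$C\subset[0,1]$ of positive measure, and takes both signs in each gap of $C$,
arbitrarily near its right endpoint. Theorem~\ref{thm:main} applies by
Example~\ref{ex:high}, and $U^n_\tau$ is the projection of
$U^{n-1}_\tau+b(t^n_\tau)$ onto $X$.

Let $I_1,\dots,I_{2^k}$ be the intervals of the $k$-th generation of $C$, in
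increasing order, and let $U_k(0)=-1$. Take their endpoints as nodes, and put no
nodes inside them. Partition the gap before $I_j$ with mesh at most $2^{-k}$,
ending with many nodes in a compact interval where $(-1)^jb>0$. Then $U_k=(-1)^j$
on $I_j$. On $C$ these are the Rademacher functions, so no subsequence converges
almost everywhere. Thus cluster curves cannot be replaced by pointwise limits in
Theorem~\ref{thm:main}\,i).
\end{example}

\subsection{Smooth energies with an undissipated variable}
Let $Y$ be a separable Hilbert space and let $B,Z$ be separable Banach spaces. We
consider $X=Y\times Z_0$, with $Z_0\subset Z$, and
\[
 \cE(t,y,z)=\Phi(b(t),z,y)+I(z),
\]
where $b:[0,T]\to B$ is Lipschitz and $I:Z_0\to\R$ is arbitrary. The topology of
$X$ need not be the norm topology. The choice $Z=\{0\}$ corresponds to $\sd=0$.

\begin{theorem}[The Sard condition for smooth energies]\label{thm:smooth}
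Let $k\in\{2,3,\dots,\infty\}$ and assume the following.
\begin{enumerate}[a)]
\item $\Phi\in C^k(B\times Z\times Y)$. At every zero of $\nabla_y\Phi$, the
Hessian $\nabla^2_y\Phi$ is a Fredholm operator whose kernel has dimension at
most $k$.
\item $\sd((y,z),(y',z'))=\tilde\sd(z,z')\ge\kappa\|z-z'\|$ for some $\kappa>0$.
\item $\delta((y,z),(y',z))=o(\|y'-y\|)$ as $y'\to y$ in $Y$, and
$\delta((y,z),(y,z'))\le h(\tilde\sd(z,z'))$ for a function $h$ with $h(r)=o(r)$
as $r\to0$.
\end{enumerate}
Then \hy{S} holds.
\end{theorem}

We need the following version with parameters of Morse's decomposition
\cite{Mor}, cf.~\cite{Mrr}.

\begin{lemma}\label{le:morse}
Let $\Lambda$ be a separable Banach space, $O\subset\Lambda\times\R^n$ open,
$j\ge0$ an integer, $g\in C^j(O;\R^N)$ and $A\subset\{g=0\}$. Then $A$ is a
countable union of sets $\Psi(A')$ of the following form. The set $A'$ lies in an
open set $O'\subset\Lambda\times\R^m$ with $0\le m\le n$, the map $\Psi:O'\to O$
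is $C^1$ and preserves the first coordinate, and
\[
 g(\Psi(\lambda,v'))=o(|v'-v|^j)\quad\text{as }v'\to v,\qquad
 \text{for every }(\lambda,v)\in A'.
\]
\end{lemma}
\begin{proof}
We use induction on $n+j$. If $n=0$ or $j=0$, take $\Psi=\mathrm{id}$. Otherwise
write $g=g(\lambda,y)$ and put $A_0:=A\cap\{D_yg=0\}$. Apply the inductive
hypothesis to $D_yg\in C^{j-1}$ and $A_0$. For the resulting maps,
$D_v(g\circ\Psi)(\lambda,v')=o(|v'-v|^{j-1})$, and we integrate along the segment
from $v$ to $v'$.

At a point of $A\setminus A_0$, some component of $g$ has a nonzero derivative in
$y$. By the implicit function theorem, $A$ is locally contained in the image of a
$C^j$ map $H$ that is defined on an open subset of $\Lambda\times\R^{n-1}$ and
preserves $\lambda$. Countably many such images cover $A\setminus A_0$. Apply the
inductive hypothesis to $g\circ H$ and $H^{-1}(A)$, and compose with $H$.
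\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Write $\lambda=(b,z)\in\Lambda:=B\times Z$, with the sum norm. By b) and c),
every stable point $(t,y,z)$ satisfies $\nabla_y\Phi(b(t),z,y)=0$.

\emph{Step 1: parametrization of the critical set.} Fix a zero of
$\nabla_y\Phi$, and let $Y_0$ be the kernel of the Hessian there. If $k=\infty$,
replace $k$ near this point by $\max\{2,\dim Y_0\}$. The Hessian is self-adjoint
and Fredholm, hence an isomorphism of $Y_0^\perp$. So the solutions of
$\nabla_y\Phi(\lambda,y)\in Y_0$ are locally the points
$y=y_0+\chi(\lambda,y_0)$, $y_0\in Y_0$, for a $C^{k-1}$ map $\chi$. Apply
Lemma~\ref{le:morse} with $j=k-1$ to
$g(\lambda,y_0):=\nabla_y\Phi(\lambda,y_0+\chi(\lambda,y_0))\in Y_0$ and its zero
set.

By separability, $\{\nabla_y\Phi=0\}$ is therefore a countable union of sets
$\{(\lambda,\psi(\lambda,v)):(\lambda,v)\in A'\}$. Here $\psi$ is a $C^1$ map
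into $Y$, defined on an open subset of $\Lambda\times\R^m$ with
$m\le k<\infty$, and $\nabla_y\Phi(\lambda,\psi(\lambda,v'))=o(|v'-v|^{k-1})$ for
$(\lambda,v)\in A'$. The $C^1$ function
$f(\lambda,v):=\Phi(\lambda,\psi(\lambda,v))$ then satisfies, for
$(\lambda,v)\in A'$,
\begin{equation}\label{eq:flat}
 D_\lambda f(\lambda,v)=D_\lambda\Phi(\lambda,\psi(\lambda,v)),\qquad
 f(\lambda,v')-f(\lambda,v)=o(|v'-v|^k).
\end{equation}
This splits $\St$ into countably many sets $A$. To each $(t,y,z)\in A$ we assign
a parameter $v\in\R^m\subset\R^k$ with $((b(t),z),v)\in A'$ and
$y=\psi((b(t),z),v)$.

\emph{Step 2: proof of \eqref{eq:crit}.} Let $(s,y_1,z_1),(t,y_2,z_2)\in A$ have
parameters $v_1,v_2$. Keep the second point fixed, put $d:=\tilde\sd(z_1,z_2)$,
and let $\omega_v=t-s+d+|v_1-v_2|^k\to0$. Set
\[
 \lambda_1:=(b(s),z_1),\qquad\lambda_2:=(b(t),z_2),\qquad
 \bar\lambda:=(b(s),z_2).
\]
The mutual distances of these three points are $O(\omega_v)$, and $y_1\to y_2$ in
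$Y$ because $\psi$ is continuous. Testing the stability of $(s,y_1,z_1)$ with
$(y_1,z_2)$ gives
\[
 \cE(s,y_1,z_1)-\cE(s,y_2,z_2)\le d+o(d)
 +\Phi(\bar\lambda,y_1)-\Phi(\bar\lambda,y_2).
\]
We write the last difference as
\begin{multline*}
 \big[\Phi(\bar\lambda,y_1)-\Phi(\lambda_1,y_1)\big]
 +\big[f(\lambda_1,v_1)-f(\lambda_2,v_1)\big]\\
 +\big[\Phi(\lambda_2,y_2)-\Phi(\bar\lambda,y_2)\big]
 +\big[f(\lambda_2,v_1)-f(\lambda_2,v_2)\big].
\end{multline*}
Let $\xi:=D_\lambda\Phi(\lambda_2,y_2)=D_\lambda f(\lambda_2,v_2)$. Since $\Phi$
and $f$ are $C^1$, the first three brackets equal $\xi(\bar\lambda-\lambda_1)$,
$\xi(\lambda_1-\lambda_2)$ and $\xi(\lambda_2-\bar\lambda)$ up to $o(\omega_v)$.
These terms cancel. The fourth bracket is $o(\omega_v)$ by \eqref{eq:flat}. Hence
Lemma~\ref{le:crit} applies.
\end{proof}

\begin{corollary}[The finite-dimensional case]\label{cor:fd}
Let $X=\R^N$, let $\sd$ be induced by a seminorm whose kernel has dimension $n$,
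and let $\delta(x,y)=\frac\mu2|x-y|^2$ with $\mu>0$. If
$\cE\in C^{\max\{n,2\}}(\R\times\R^N)$ satisfies \hy{A} on $[0,T]\times X$, then
the conclusions of Theorem~\ref{thm:main} hold.
\end{corollary}
\begin{proof}
Let $Y$ be the kernel, $Z=Y^\perp$ and $b(t)=t$ in Theorem~\ref{thm:smooth}.
\end{proof}

\begin{example}[The Allen--Cahn energy]\label{ex:AC}
Let $\Omega$ be a bounded open set in dimension at most $3$, and let
$b\in C^1([0,T];H^{-1}(\Omega))$. Take $X=Y=H^1_0(\Omega)$, with the $L^2$
topology on $X$, and
\[
 \cE(t,y)=\int_\Omega\Big(\tfrac12|\nabla y|^2+\tfrac14(y^2-1)^2\Big)
 -\langle b(t),y\rangle,\qquad\sd=0,\qquad
 \delta(y,y')=\tfrac\mu2\|y-y'\|_{L^2}^2.
\]
Sublevels are bounded in $H^1_0$, and on them $L^2$ convergence is weak $H^1_0$
convergence. This gives \hy{A}. The energy is a continuous polynomial in $(b,y)$,
and its Hessian is the identity plus a compact operator. So
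Theorems~\ref{thm:smooth} and~\ref{thm:main} apply for every domain, load and
$\mu>0$, including symmetric data.

For a coupled model, let $\Omega=(0,1)$, $Z=L^1(\Omega)$ and
$Z_0=BV(\Omega;\{0,1\})$ with the $L^1$ topology. Add
$\int_\Omega z\,G(y)+|Dz|(\Omega)$ to the energy, where $G\ge0$ is smooth. Take
$\tilde\sd(z,z')=\|z-z'\|_{L^1}$ and keep the same $\delta$. Since $H^1_0$ embeds
compactly in $C([0,1])$, both theorems apply again. Here the correction acts only
on the variable that $\sd$ does not see.
\end{example}

\subsection{Sharpness of the regularity threshold}

\begin{theorem}[Failure of the energy balance in $C^{n-1}$]\label{thm:sharp}
Let $n\ge3$, $X=\R^n$ and $\sd=0$. There are $\cE\in C^{n-1}([0,1]\times\R^n)$
satisfying \hy{A}, a correction $\delta(x,y)=\frac\mu2|x-y|^2$, a stable initial
datum $u_0$ and partitions with $|\tau(k)|\to0$ such that no cluster curve of the
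discrete solutions $(U_k)$ starting at $u_0$ satisfies \eqref{EB}.
\end{theorem}
\begin{proof}
We start from Whitney's example \cite{Wh}. There are an arc
$\gamma:[0,1]\to\R^n$ and $f\in C^{n-1}(\R^n)$ such that $f\circ\gamma$ is
nonincreasing from $1$ to $0$ and all derivatives of $f$ of orders $1,\dots,n-1$
vanish on the arc. (For instance, for $n-1<q<n$ there is an arc with
$|\gamma(a)-\gamma(a')|$ comparable to $|a-a'|^{1/q}$ \cite[Prop.~4.4]{As}, and
Whitney's extension theorem applies to $\gamma(a)\mapsto1-a$.) We may assume that
$f(x)=|x|^2$ for large $|x|$. Fix $\mu>1+\sup\|\nabla^2f\|$ and
$u_0:=\gamma(0)$. We shall push the discrete solutions down the arc by very small
perturbations of $f$.

\emph{Step 1: a polygon.} Let $r>0$ be small and $p_0:=u_0$. As long as
$|p_i-\gamma(1)|>r$, let $p_{i+1}$ be the last point of the arc in the closed
ball of radius $r$ about $p_i$. Then $|p_{i+1}-p_i|=r$, $f(p_{i+1})\le f(p_i)$,
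and $|p_j-p_i|\ge r$ for $j\ne i$. So the process stops at some $p_N$ with
$|p_N-\gamma(1)|\le r$.

Put $\Sigma_i:=[p_i,p_{i+1}]$ and $e_i:=(p_{i+1}-p_i)/r$. Adjacent segments meet
at an angle of at least $\pi/3$. Nonadjacent segments are at distance at least
$r/\sqrt2$. Indeed, the squared distance between their points with affine
parameters $\alpha,\alpha'\in[0,1]$ is a convex combination of the four squared
distances between their endpoints, minus
$(\alpha(1-\alpha)+\alpha'(1-\alpha'))r^2$. Hence the open
$r/20$-neighbourhoods $O_i$ of the $\Sigma_i$ meet only for consecutive indices,
and $O_{i-1}\cap O_i\subset B(p_i,r/3)$.

\emph{Step 2: straightening $f$.} Fix a smooth nondecreasing function $\zeta$,
equal to $0$ on $(-\infty,\frac13]$ and to $1$ on $[\frac23,\infty)$. By Step~1,
the formulas
\[
 g(x):=f(p_i)+\big(f(p_{i+1})-f(p_i)\big)\,\zeta\big(e_i\cdot(x-p_i)/r\big),
 \qquad x\in O_i,
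\]
agree on the overlaps. Taylor's formula at $p_i$ gives
$|D^j(g-f)|=o(r^{n-1-j})$ on $O_i$ for $0\le j\le n-1$, uniformly in $i$. Let
$\chi$ be a smooth function supported in $\bigcup_iO_i$, equal to $1$ near the
polygon, with $|D^j\chi|\le C_jr^{-j}$. Then $f_r:=f+\chi(g-f)$ satisfies
$\|f_r-f\|_{C^{n-1}}\to0$ as $r\to0$. Since $n\ge3$, we may assume
$\|\nabla^2(f_r-f)\|\le1$. On $\Sigma_i$ we have $-\nabla f_r=\beta e_i$, where
$\beta\ge0$ is continuous and $\beta(p_{i+1})=0$.

\emph{Step 3: steering.} For the energy $f_r(x)-\xi\cdot x$ the incremental
problem is strictly convex. The step from $x'$ is the unique solution of
$\mu(x-x')=\xi-\nabla f_r(x)$. Let $\eps>0$ and $x'\in\Sigma_i$. If
$|p_{i+1}-x'|>\eps/\mu$, take $\xi=\eps e_i$. By the intermediate value theorem,
$x\in[x',p_{i+1}]$ and $|x-x'|\ge\eps/\mu$. Otherwise take
$\xi=\mu(p_{i+1}-x')$, which gives $x=p_{i+1}$. Thus $2N$ forces of size at most
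$\eps$, each applied for finitely many consecutive steps, lead from $p_0$ to
$p_N$.

\emph{Step 4: the energy.} For $k\ge1$ let $\alpha_k:\R\to[0,1]$ be smooth,
supported in $(2^{-k-1},2^{-k})$, and equal to $1$ on an open interval $J_k$.
Choose $r_k\downarrow0$ with $\|\alpha_k(f_{r_k}-f)\|_{C^{n-1}}\le2^{-k}$, the
norm being taken in $(t,x)$. Let $\xi_k:\R\to\R^n$ be smooth, supported in $J_k$,
and equal to the $2N$ forces of Step~3 on $2N$ successive intervals. Since $N$
does not depend on $\eps$, we can choose $\eps$ so small that
$\|\xi_k\|_{C^{n-1}}\le2^{-k}$. Then
\[
 \cE(t,x):=f(x)+\sum_{k\ge1}\big[\alpha_k(t)(f_{r_k}-f)(x)-\xi_k(t)\cdot x\big]
\]
is of class $C^{n-1}$ and satisfies \hy{A}. Let $\tau(k)$ consist of $0$, of the
number of nodes required by Step~3 in each of the $2N$ intervals in $J_k$, and of
a partition of $[2^{-k},1]$ with mesh $2^{-k}$. There is then a node
$t_k<2^{-k}$ with $U_k(t_k)\to\gamma(1)$. All points of the arc are stable at
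time $0$, so $\cc(0,u_0,\gamma(1))=0$.

\emph{Step 5: contradiction.} Suppose that a cluster curve $u$ satisfies
\eqref{EB}. Letting $t\downarrow0$ we find that $\Delta:=\Delta^+_u(0)$ is finite
and that $f(x)=1-\Delta$ for all $x\in u(0+)$. Each such $x$ is a limit of points
$U_{k_j}(s_j)$ with $k_j\to\infty$ and $t_{k_j}<s_j\to0$. Apply \eqref{eq:disc}
between $t_{k_j}$ and $s_j$, and then Lemma~\ref{le:lsc} below, which does not
use \hy{S}. We get
\[
 \cc(0,u_0,x)\le\cc(0,\gamma(1),x)\le f(\gamma(1))-f(x)=\Delta-1.
\]
Taking the supremum over $x\in u(0+)$ gives $\Delta\le\Delta-1$.
\end{proof}

\section{Structural properties of the jump cost}\label{sec:cost}
In this section $K$ is a fixed sublevel, and \hy{S} is not assumed.

\subsection{Lower semicontinuity}

\begin{lemma}\label{le:lsc}
The infimum defining $\cc_{K,r}$ is attained. Moreover, let $r_k\downarrow0$ and
let $(t^k_i,x^k_i)\in[0,T]\times K$, $0\le i\le N_k$, satisfy $x^k_0\to x$,
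$x^k_{N_k}\to y$ and $\max_i|t^k_i-t|\to0$. Then
\[
 \cc_K(t,x,y)\le\liminf_{k\to\infty}\sum_{i<N_k}
 \big[(\sd+\delta_{r_k})(x^k_i,x^k_{i+1})+\cR(t^k_i,x^k_i)\big].
\]
In particular, this holds with $\delta$ in place of $\delta_{r_k}$.
\end{lemma}
\begin{proof}
Fix $r>0$. For large $k$, replacing $\delta_{r_k}$ by $\delta_r$ does not
increase the sum. Divide $K$ into $M$ cells of diameter at most $r$. If
$j\ge i+2$ and $x^k_i,x^k_j$ lie in one cell, delete the points between them.
This does not increase the sum either, because $\delta_r(x^k_i,x^k_j)=0$ and
$\sd$ satisfies the triangle inequality. After finitely many deletions each cell
is visited at most twice, so the chain has at most $2M$ points.

Along a subsequence that realizes the lower limit, the shortened chains have the
same length and converge. Since $\sd$, $\delta_r$ and $\cR$ are l.s.c., the cost
of the limit chain is at most the right-hand side. This bounds
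$\cc_{K,r}(t,x,y)$, and we let $r\downarrow0$. The same argument, applied to a
minimizing sequence for $\cc_{K,r}$, gives an optimal chain.
\end{proof}

\subsection{Optimal transitions}

\begin{proposition}\label{prop:MS}
Let $x,y\in K$. Then $\cc_K(t,x,y)\le\Trc(t,\vartheta)$ for every transition
$\vartheta$ from $x$ to $y$ in $K$. If $\St(t)$ is weakly separated, then:
\begin{enumerate}[i)]
\item $x,y\in\St(t)$ and $\cc_K(t,x,y)=0$ imply $x=y$;
\item if $\cc_K(t,x,y)<\infty$, some transition from $x$ to $y$ in $K$ has cost
$\cc_K(t,x,y)$.
\end{enumerate}
\end{proposition}
\begin{proof}
We omit the fixed time $t$. Given $\vartheta:E\to K$ and $r>0$, choose $\eta>0$
such that $\rho(\vartheta(s),\vartheta(s'))\le r$ for $|s-s'|\le\eta$. Mark the
least and the greatest point of $E$ in each interval $[j\eta,(j+1)\eta]$ that
meets $E$. Two consecutive marked points are either within $\eta$ of each other
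or the endpoints of a hole. Their images form a chain which shows that
$\cc_{K,r}(x,y)\le\Trc(\vartheta)$.

i) For every $r$, Lemma~\ref{le:lsc} gives a chain of zero cost from $x$ to $y$.
It lies in the compact set $\{z\in K\cap\St(t):\sd(x,z)=0\}$. Its steps have
$\rho$-length at most $r$, since a longer step would join distinct stable points
with $\sD=0$. In a compact metric space, points joined by arbitrarily fine chains
lie in one component. Hence $x=y$.

ii) Let $C:=\cc_K(x,y)$. Take optimal chains $(x^k_i)$ for $\cc_{K,1/k}(x,y)$,
let $a^k_i$ be the cost of the first $i$ steps, and put
$s^k_i:=a^k_i+\frac12\cR(x^k_i)$. Then
\begin{equation}\label{eq:param}
 s^k_{i+1}-s^k_i=(\sd+\delta_{1/k})(x^k_i,x^k_{i+1})
 +\tfrac12\cR(x^k_i)+\tfrac12\cR(x^k_{i+1}).
\end{equation}
Along a subsequence the sets $\{(s^k_i,x^k_i)\}_i$ converge in the Hausdorff
distance to a compact set $\Theta\subset\R\times K$. Its projection $E$ on $\R$
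has $E^-=\frac12\cR(x)$ and $E^+=C+\frac12\cR(y)$.

Suppose that $(s,z),(s,z')\in\Theta$ with $z\ne z'$. After passing to a
subsequence and possibly exchanging them, they are limits of points with indices
$i_k<j_k$. By \eqref{eq:param}, $\cR(x^k_{i_k})$, $\cR(x^k_{j_k})$ and
$a^k_{j_k}-a^k_{i_k}$ tend to $0$. So $z,z'$ are stable, and $\cc_K(z,z')=0$ by
Lemma~\ref{le:lsc}. This contradicts i). Thus $\Theta$ is the graph of a
continuous map $\vartheta:E\to K$ from $x$ to $y$. By \eqref{eq:param},
$\sd(\vartheta(s),\vartheta(s'))\le s'-s$ for $s<s'$, so $\vartheta$ is a
transition.

Let $I$ be a hole and $\sd_I:=\sd(\vartheta(I^-),\vartheta(I^+))$. The endpoints
of the step that crosses the midpoint of $I$ converge to
$(I^\pm,\vartheta(I^\pm))$. If $\vartheta(I^-)\ne\vartheta(I^+)$, then
$\delta_{1/k}=\delta$ on this step for large $k$. In either case \eqref{eq:param}
gives
\[
 |I|-\sd_I\ge\delta(\vartheta(I^-),\vartheta(I^+))
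 +\tfrac12\cR(\vartheta(I^-))+\tfrac12\cR(\vartheta(I^+)).
\]
Again by \eqref{eq:param}, a point $s$ with $\cR(\vartheta(s))>0$ has a hole on
its right if $s<E^+$, and a hole on its left if $s>E^-$. Summing over the holes
we obtain
\[
 \Trc(\vartheta)-\tfrac12\cR(x)+\tfrac12\cR(y)
 \le\Var_\sd(\vartheta,E)+\sum_I(|I|-\sd_I)\le E^+-E^-.
\]
For the last inequality, use partitions that contain the endpoints of a given
finite family of holes. Hence $\Trc(\vartheta)\le C$.
\end{proof}

\section{Energy inequalities}\label{sec:ineq}
From now on we assume \hy{S}. Both inequalities of this section are proved in the
same way. If the energy drops too much, a suitable function crosses a whole
interval of levels. We record the stable state at which each level is first
reached, and \hy{S} shows that such levels form a null set.

\subsection{Negligible sets of levels}

\begin{lemma}\label{le:null}
Let $\eps>0$ and $L\subset\R$. For $\ell\in L$ let $(t_\ell,x_\ell)\in\St$ and
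$a_\ell\in\R$. Suppose that for all $\ell<\ell'$ in $L$, with
$d:=\sd(x_\ell,x_{\ell'})$,
\begin{gather*}
 t_\ell\le t_{\ell'},\qquad t_{\ell'}-t_\ell+d\le a_{\ell'}-a_\ell,\\
 \cE(t_\ell,x_\ell)-\cE(t_\ell,x_{\ell'})
 \ge d+\eps(t_{\ell'}-t_\ell+d)+\tfrac12(\ell'-\ell).
\end{gather*}
Then $L$ is Lebesgue negligible.
\end{lemma}
\begin{proof}
Put $w_\ell:=w(t_\ell,x_\ell)$ and let $0<\theta\le\eps$. Split $L$ into
countably many \emph{$\theta$-classes}, according to a set $A$ from \hy{S} that
contains $(t_\ell,x_\ell)$ and to the integer parts of $2a_\ell/\eta$ and
$2w_\ell/\eta$. Within a class we have $\omega\le\eta$. Comparing the hypothesis
with \eqref{eq:S} then gives
\begin{equation}\label{eq:lip}
 |\ell'-\ell|\le2\theta\,|w_{\ell'}-w_\ell|.
\end{equation}
Fix an $\eps$-class $L_0$. By \eqref{eq:lip} there is a Lipschitz function
$g:\R\to\R$ with $g(w_\ell)=\ell$ for $\ell\in L_0$. If $L_1$ is a
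$\theta$-class, then $g$ is $2\theta$-Lipschitz on
$\{w_\ell:\ell\in L_0\cap L_1\}$. So $|g'|\le2\theta$ at each non-isolated point
of this set where $g$ is differentiable, and the isolated points are countable.
Letting $\theta\downarrow0$ along a sequence, we see that $g'=0$ on
$\{w_\ell:\ell\in L_0\}$ outside a null set. A Lipschitz function maps both null
sets and $\{g'=0\}$ to null sets. Hence $L_0$ is negligible.
\end{proof}

\subsection{The inequality across a jump}

\begin{theorem}\label{thm:jump}
$\cE(t,x)-\cE(t,y)\le\cc(t,x,y)$ for all $t\in[0,T]$ and $x,y\in X$.
\end{theorem}
\begin{proof}
We omit $t$. If the claim fails, there are a sublevel $K$ and $\eps>0$ such that
$C:=\cc_K(x,y)$ satisfies
\[
 \alpha:=-\cE(x)<\beta:=-\cE(y)-(1+\eps)C.
\]
On the compact metric space $[0,C]\times K$ consider the upper semicontinuous
function $\varphi(a,z):=-\cE(z)-(1+\eps)a$. Take optimal chains $(x^k_i)$ for
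$\cc_{K,1/k}(x,y)$, let $a^k_i$ be the cost of the first $i$ steps, and put
$q^k_i:=(a^k_i,x^k_i)$. Along each chain, $\varphi$ starts at $\alpha$ and ends
at a value at least $\beta$. Moreover
\begin{equation}\label{eq:order}
 \sd(x^k_i,x^k_j)+\cR(x^k_i)\le a^k_j-a^k_i\qquad\text{for }i<j.
\end{equation}
All limits in $k$ are taken along one fixed free ultrafilter. They always exist
and are compatible with lower semicontinuity. ``For most $k$'' means for all $k$
in a set of the ultrafilter.

\emph{Step 1: approaching a level.} Fix $\ell\in(\alpha,\beta)$. The set
$F_\ell:=\{\varphi\ge\ell\}$ is closed. It contains the final point of each
chain, but not the initial point $(0,x)$. For large $m$, let $i(k,m)\ge1$ be the
first index with $\dist(q^k_i,F_\ell)\le1/m$, and put
\[
 q_m=(a_m,x_m):=\lim_kq^k_{i(k,m)},\qquad
 q_m^-=(a_m^-,x_m^-):=\lim_kq^k_{i(k,m)-1}.
\]
We have $\dist(q^-_m,F_\ell)\ge1/m$, so $\varphi(q^-_m)<\ell$. We claim that
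\[
 a_m-a^-_m\ge\cE(x^-_m)-\cE(x_m).
\]
This is trivial if $x^-_m=x_m$. Otherwise $\delta_{1/k}=\delta$ on this step for
most $k$. Then $a_m-a^-_m\ge\sD(x^-_m,x_m)+\cR(x^-_m)$, and the claim follows
from \eqref{eq:R}. Therefore $\varphi(q_m)\le\varphi(q^-_m)<\ell$, and
$0<\dist(q_m,F_\ell)\le1/m$.

\emph{Step 2: the level is reached at a stable point.} If
$1/m'<\dist(q_m,F_\ell)$, then $i(k,m')>i(k,m)$ for most $k$. So \eqref{eq:order}
gives $\sd(x_m,x_{m'})+\cR(x_m)\le a_{m'}-a_m$. The sequence $a_m$ is
nondecreasing. Let $\bar q_\ell=(\bar a_\ell,\bar x_\ell)\in F_\ell$ be the limit
of a subsequence of $(q_m)$. Then
\[
 \sd(x_m,\bar x_\ell)+\cR(x_m)\le\bar a_\ell-a_m\to0.
\]
By Lemma~\ref{le:cont}, $\bar x_\ell$ is stable and
$\varphi(q_m)\to\varphi(\bar q_\ell)$ along the subsequence. Hence
$\varphi(\bar q_\ell)=\ell$.

\emph{Step 3: comparing two levels.} Let $\ell<\ell'$. Since
$F_{\ell'}\subset F_\ell$, the index $i(k,m)$ for $\ell$ is at most the index
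$i(k,m')$ for $\ell'$ whenever $m'\ge m$. Pass to the limit in the bound on $\sd$
from \eqref{eq:order}, first in $k$, then in $m'$, then in $m$. We get
$\sd(\bar x_\ell,\bar x_{\ell'})\le\bar a_{\ell'}-\bar a_\ell$. By Step~2,
\[
 \cE(\bar x_\ell)-\cE(\bar x_{\ell'})
 =\ell'-\ell+(1+\eps)(\bar a_{\ell'}-\bar a_\ell)
 \ge\ell'-\ell+(1+\eps)\,\sd(\bar x_\ell,\bar x_{\ell'}).
\]
Lemma~\ref{le:null}, with $t_\ell\equiv t$, now says that $(\alpha,\beta)$ is
negligible, which is absurd.
\end{proof}

\subsection{The inequality along a stable curve}

\begin{theorem}\label{thm:chain}
Let $u:[0,T]\to K$ be stable outside a countable set, and let
$p:=\cP(\cdot,u(\cdot))$ be measurable. Let $G:[0,T]\to\R$ satisfy
$\sd(u(s),u(t))\le G(t)-G(s)$ for $s\le t$, and suppose that for all
$x^\pm\in u(t\pm)$
\begin{equation}\label{eq:G}
\begin{aligned}
 \cE(t,x^-)-\cE(t,u(t))&\le G(t)-G(t-),\\
 \cE(t,u(t))-\cE(t,x^+)&\le G(t+)-G(t).
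\end{aligned}
\end{equation}
Then $t\mapsto\cE(t,u(t))+G(t)-\int_0^tp$ is nondecreasing. This applies in
particular to $G(t)=\Var_{\sd,\cc}(u,[0,t])$, if $\Var_{\sd,\cc}(u,[0,T])$ is
finite.
\end{theorem}
\begin{proof}
The last choice of $G$ satisfies \eqref{eq:G} by \eqref{eq:V2} and
Theorem~\ref{thm:jump}. For general $G$, it suffices to show that for each
$\eps>0$ the function
\[
 \varphi(t):=\int_0^tp-\cE(t,u(t))-(1+\eps)G(t)-2\eps t
\]
is nonincreasing.

\emph{Step 1: one-sided bounds.} We claim that
\begin{equation}\label{eq:zyg}
 \limsup_{s\downarrow t}\varphi(s)\le\varphi(t)\quad(t<T),\qquad
 \varphi(t)\le\limsup_{s\uparrow t}\varphi(s)\quad(t>0).
\end{equation}
If $s_n\downarrow t$ and $u(s_n)\to x^+$, then
$\liminf_n\cE(s_n,u(s_n))\ge\cE(t,x^+)$. With \eqref{eq:G} and the compactness of
$K$, this gives the first inequality. For the second, choose $s_n\uparrow t$ with
$u(s_n)\in\St(s_n)$ and $u(s_n)\to x^-$. Then
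$\sd(u(s_n),x^-)\le G(t-)-G(s_n)\to0$. Lemma~\ref{le:cont} gives
$\cE(s_n,u(s_n))\to\cE(t,x^-)$, and we use \eqref{eq:G} again.

\emph{Step 2: first hitting times.} Suppose that $s_0<s_1$ and
$\alpha:=\varphi(s_0)<\beta:=\varphi(s_1)$. For $\ell\in(\alpha,\beta)$ put
\[
 t_\ell:=\inf\{t\in[s_0,s_1]:\varphi(t)\ge\ell\},\qquad x_\ell:=u(t_\ell).
\]
The first bound in \eqref{eq:zyg} gives $\varphi(t_\ell)\ge\ell$, so
$t_\ell>s_0$. The second then gives $\varphi(t_\ell)=\ell$. Thus
$\ell\mapsto t_\ell$ is strictly increasing, and $(t_\ell,x_\ell)$ is stable for
all but countably many $\ell$. For $\ell<\ell'$ the identity
$\varphi(t_{\ell'})-\varphi(t_\ell)=\ell'-\ell$ reads
\begin{equation}\label{eq:levels}
 \cE(t_\ell,x_\ell)-\cE(t_\ell,x_{\ell'})
 =\ell'-\ell+(1+\eps)\big(G(t_{\ell'})-G(t_\ell)\big)
 +2\eps(t_{\ell'}-t_\ell)-e(\ell,\ell'),
\end{equation}
where
\[
 e(\ell,\ell'):=\cE(t_\ell,x_{\ell'})-\cE(t_{\ell'},x_{\ell'})
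 +\int_{t_\ell}^{t_{\ell'}}p.
\]

\emph{Step 3: the error term.} We claim that for almost every $\ell'$ there is an
integer $j$ with
\begin{equation}\label{eq:err}
 e(\ell,\ell')\le\eps(t_{\ell'}-t_\ell)+\tfrac12(\ell'-\ell)
 \qquad\text{for }\ell'-1/j<\ell<\ell'.
\end{equation}
Let $N$ be a Borel null set outside of which every time is a Lebesgue point of
$p$. The increasing map $\ell\mapsto t_\ell$ is differentiable almost everywhere,
and its derivative vanishes almost everywhere on the preimage of $N$. So for
almost every $\ell'$ this map is differentiable at $\ell'$ and one of two cases
occurs. If $t_{\ell'}\notin N$, the first inequality in \eqref{eq:power} gives
$e(\ell,\ell')\le o(t_{\ell'}-t_\ell)$ as $\ell\uparrow\ell'$. If the derivative
vanishes, the boundedness of $\cP$ gives
$e(\ell,\ell')\le C(t_{\ell'}-t_\ell)=o(\ell'-\ell)$. This proves the claim.

Up to a null set, $(\alpha,\beta)$ is therefore a countable union of sets $L$ of
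stable levels that share one value of $j$ and have diameter less than $1/j$. By
\eqref{eq:levels} and \eqref{eq:err}, Lemma~\ref{le:null} applies to each $L$
with $a_\ell:=t_\ell+G(t_\ell)$. So $(\alpha,\beta)$ is negligible, a
contradiction.
\end{proof}

\begin{corollary}[No diffuse dissipation when $\sd=0$]\label{cor:atomic}
Let $\sd=0$, and let $u:[0,T]\to K$ be stable outside a countable set $J$, with
$\cP(\cdot,u(\cdot))$ measurable. Let $\nu$ be a finite nonnegative measure on
$[0,T]$ such that
\[
 \cE(t,u(t))+\nu([s,t])=\cE(s,u(s))+\int_s^t\cP(r,u(r))\,dr
 \qquad\text{for all }s\le t\text{ outside }J.
\]
Then $\nu$ is purely atomic.
\end{corollary}
\begin{proof}
For $t\in J$, redefine $u(t)$ as a limit point of $u(s)$, $s\notin J$, as
$s\uparrow t$ (as $s\downarrow0$ if $t=0$). Now $u$ is stable at all times, and
$\cE$ is continuous on $\St\cap([0,T]\times K)$ by Lemma~\ref{le:cont}. So
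$M(t):=\int_0^t\cP(r,u(r))\,dr-\cE(t,u(t))$ is nondecreasing, and its jump part
$G$ satisfies \eqref{eq:G} with equality. By Theorem~\ref{thm:chain}, $G-M$ is
nondecreasing. Since $M-G$ is nondecreasing too, it is constant.
\end{proof}

For a semiconvex energy on a Hilbert space, the critical points are exactly the
stable points for $\delta(x,y)=\frac\mu2\|x-y\|^2$ with $\mu$ large. The balance
in Corollary~\ref{cor:atomic} is the one satisfied by the Dissipative Viscosity
solutions of \cite{ARS}. Hence their defect measure is purely atomic whenever the
energy is also of the form treated in Theorem~\ref{thm:smooth}, as in
Example~\ref{ex:AC}.

\section{Convergence of the discrete approximations}\label{sec:conv}
We now prove Theorem~\ref{thm:main}. We write $t^n_k,U^n_k,W^n_k$ for the objects
of Section~\ref{ss:scheme} on the partition $\tau(k)$, and put
$p_k(t):=\cP(t,U_k(t))$. All the $U^n_k$ lie in a sublevel $K$, and $W^n_k$ and
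$p_k$ are uniformly bounded.

Let $n_k(t)$ be the index that defines one of the two interpolants at time $t$.
Sections~\ref{ss:comp}--\ref{ss:bal} apply to either choice.

\subsection{Compactness}\label{ss:comp}
By Helly's theorem, along a subsequence $W_k^{n_k(t)}\to W(t)$ for every $t$,
where $W$ is nondecreasing and $W(0)=0$. Let $J$ consist of $0$, $T$ and the
discontinuity points of $W$. Passing to a further subsequence, we may assume that
$U_k^{n_k(t)}$ converges for every $t\in J$. We may also assume that the sets
$\{(t^n_k,U^n_k)\}_n$ converge in the Hausdorff distance to a compact set
$\Gamma\subset[0,T]\times K$. The section $\Gamma(t)$ contains all limit points
of $U_k(t)$ and of $\overline U_k(t)$.

A \emph{selection} is a map $u$ with $u(t)=\lim_kU_k^{n_k(t)}$ for $t\in J$ and
$u(t)\in\Gamma(t)$ for $t\notin J$. For each selection and each $t$ there are
indices $m_k=m_k(t)$ such that
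\begin{equation}\label{eq:rec}
 t_k^{m_k}\to t,\qquad U_k^{m_k}\to u(t),\qquad W_k^{m_k}\to W(t).
\end{equation}
For $t\in J$ take $m_k=n_k(t)$. For $t\notin J$, Hausdorff convergence gives the
first two limits. The third follows because $W^n_k$ is monotone in $n$ and $W$ is
continuous at $t$.

\subsection{Stability and the upper bound on the dissipation}\label{ss:upper}
Let $u$ be a selection. If $s<t$, then $m_k(s)<m_k(t)$ for large $k$. By the
definition of $W^n_k$, \eqref{eq:rec} and lower semicontinuity,
\begin{equation}\label{eq:dW}
 \sd(u(s),u(t))+\cR(s,u(s))\le W(t)-W(s)\qquad\text{for }s<t.
\end{equation}
In particular $\cR(s,u(s))\le W(s+)-W(s)$ for $s<T$, so $u$ is stable outside
$J$. The right-hand side tends to $0$ as $s\to t$, $s\ne t$. Hence
$u(t\pm)\subset\St(t)$.

Next, let $s_j<t_j$ both tend to $t$, with $u(s_j)\to x$ and $u(t_j)\to y$. For
each $j$ choose $k_j$ so large that $|\tau(k_j)|$ and the errors in
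\eqref{eq:rec} at $s_j$ and $t_j$ are less than $1/j$, and that
$m_{k_j}(s_j)<m_{k_j}(t_j)$. Apply Lemma~\ref{le:lsc} to the part of the
$k_j$-th discrete solution between these two indices. We obtain
\begin{equation}\label{eq:cW}
 \cc_K(t,x,y)\le\liminf_{j\to\infty}\big(W(t_j)-W(s_j)\big).
\end{equation}
Taking both sequences on one side of $t$ shows that $\cc_K(t,\cdot,\cdot)$
vanishes on $u(t-)$ and on $u(t+)$. Taking one of them equal to $t$ gives, for
$x^\pm\in u(t\pm)$,
\begin{equation}\label{eq:cJ}
 \cc_K(t,x^-,u(t))\le W(t)-W(t-),\qquad\cc_K(t,u(t),x^+)\le W(t+)-W(t).
\end{equation}
Let $V(t):=\Var_\sd(u,[0,t])$. By \eqref{eq:dW}, $V$ is finite and $W-V$ is
nondecreasing. By \eqref{eq:cJ} and \eqref{eq:V2}, the left and right jumps of
$W-V$ at $t$ are at least $\Delta^-_u(t)$ and $\Delta^+_u(t)$. Therefore
\begin{equation}\label{eq:upper}
 \Var_{\sd,\cc}(u,[0,t])\le W(t)\qquad\text{for every }t\in[0,T].
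\end{equation}

\subsection{The energy balance}\label{ss:bal}
The function $p(t):=\max_{x\in\Gamma(t)}\cP(t,x)$ is bounded and upper
semicontinuous, and $\limsup_kp_k\le p$ everywhere. Call a selection $u$
\emph{maximal} if $\cP(t,u(t))=p(t)$ for almost every $t$. Maximal selections
exist, since the maximum is attained. If $u$ is one, then for every $t$
\begin{align*}
 \cE(0,u_0)+\int_0^tp
 &\le\cE(t,u(t))+\Var_{\sd,\cc}(u,[0,t])\le\cE(t,u(t))+W(t)\\
 &\le\cE(0,u_0)+\liminf_{k\to\infty}\int_0^tp_k
 \le\cE(0,u_0)+\limsup_{k\to\infty}\int_0^tp_k\\
 &\le\cE(0,u_0)+\int_0^tp.
\end{align*}
The first inequality is Theorem~\ref{thm:chain} and the second is
\eqref{eq:upper}. The third follows from \eqref{eq:disc}, \eqref{eq:rec} and the
lower semicontinuity of $\cE$. The last is Fatou's lemma.

So equality holds throughout. Hence $u$ is a VE solution,
$W(t)=\Var_{\sd,\cc}(u,[0,t])$, and $\int_0^tp_k\to\int_0^tp$. Since
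$(p_k-p)_+\to0$ pointwise and boundedly, it follows that $p_k\to p$ in
$L^1(0,T)$. By \eqref{eq:disc} and \eqref{eq:gronwall},
\begin{equation}\label{eq:en}
 \lim_{k\to\infty}\cE\big(t,U_k^{n_k(t)}\big)
 =\cE(0,u_0)+\int_0^tp-W(t)=\cE(t,u(t))\qquad\text{for every }t.
\end{equation}

Now let $x^\pm\in u(t\pm)$. Lemma~\ref{le:cont}, together with \eqref{eq:dW} and
\eqref{eq:V1}, shows that $\cE(t,x^-)=\lim_{s\uparrow t}\cE(s,u(s))$. Lower
semicontinuity gives $\cE(t,x^+)\le\lim_{s\downarrow t}\cE(s,u(s))$. Both limits
exist by \eqref{eq:en}, which then yields
\[
 W(t)-W(t-)=\cE(t,x^-)-\cE(t,u(t)),\qquad W(t+)-W(t)\le\cE(t,u(t))-\cE(t,x^+).
\]
Combining this with \eqref{eq:cJ}, $\cc\le\cc_K$ and Theorem~\ref{thm:jump}
proves \eqref{eq:jump}. It also shows that $\cc=\cc_K$ for the two pairs in
\eqref{eq:jump}.

\subsection{Conclusion of the proof of Theorem~\ref{thm:main}}

i) Use the indices of $U_k$, and pass to a last subsequence along which
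$p_k\to p$ almost everywhere. This does not change $W$, $\Gamma$ or $p$. A
cluster curve $u$ of this subsequence is a selection. By upper semicontinuity,
\[
 p(t)\ge\cP(t,u(t))\ge\lim_{k\to\infty}p_k(t)=p(t)
 \qquad\text{for almost every }t.
\]
So $u$ is maximal, and Sections~\ref{ss:upper} and~\ref{ss:bal} give all the
stated properties.

To find a Borel cluster curve, fix for each $j$ a finite ordered cover of $K$ by
closed sets of diameter at most $1/j$. Given $t$, choose recursively the first
set of the $j$-th cover whose intersection with the sets already chosen contains
$U_k(t)$ for infinitely many $k$. The chosen sets meet in a single point $u(t)$,
which is a limit point of $(U_k(t))_k$. Each choice is a Borel function of $t$,
so $u$ is Borel.

ii) Let $\St(t)$ be weakly separated. If $t\in J$, then $U_k(t)$ converges by
construction. Let $t\notin J$ and $x,y\in\Gamma(t)$. Both points are values of
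selections, so they are stable and are limits as in \eqref{eq:rec}. After passing
to a subsequence and possibly exchanging them, the indices for $x$ do not exceed
those for $y$. Lemma~\ref{le:lsc} gives $\cc_K(t,x,y)=0$, so $x=y$ by
Proposition~\ref{prop:MS}\,i). Thus $\Gamma(t)$ is a singleton and $U_k(t)$
converges. By Section~\ref{ss:upper} and the same proposition, $u(t-)$ and
$u(t+)$ are singletons. Since $\cc=\cc_K$ in \eqref{eq:jump}, optimal transitions
exist by Proposition~\ref{prop:MS}\,ii).

iii) Repeat Sections~\ref{ss:comp}--\ref{ss:bal} with the indices of
$\overline U_k$. As in ii), $\Gamma(t)$ is a singleton for every $t\notin J$. So
there is only one selection $u$. It is maximal, and it is the pointwise limit of
$\overline U_k$. By Section~\ref{ss:bal} it is a VE solution and the energies
converge. Its cluster sets are singletons contained in $\St(t)$. Hence $u$ has
one-sided limits and is stable wherever it is continuous.\qed

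\end{document}
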